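\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\numberwithin{equation}{section}

\title{The Range of Log-Concavity of Independence Polynomials\\ for Large Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the independence sequence of a large forest is log-concave
on the first four fifths of its indices, and that $4/5$ cannot be replaced
by any constant above $11/12$, even for trees. We also show that
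the size of a hard-core independent set in a large forest has a unimodal
distribution at every fugacity bounded away from, and below,
$\lambda_*=(500+225\sqrt5)/64\approx15.67$.
Behind these results is a sharp threshold: the size obeys a central limit
theorem, uniformly over forests, below $\lambda_*$, and fails to do so at
every fugacity above $\lambda_*$.
\end{abstract}

\section{Introduction}

Let $F$ be a forest on $n$ vertices. Write $i_k=i_k(F)$ for the number of its
independent sets of size $k$, write $\alpha=\alpha(F)$ for the largest such size, and let
\[
 Z_F(x)=\sum_{k=0}^{\alpha}i_kx^k
\]
be its \emph{independence polynomial}. A finite sequence is \emph{unimodal} if
no strict descent is followed later by a strict ascent. The sequence $(i_k)$ is
\emph{log-concave at $k$} if $i_k^2\ge i_{k-1}i_{k+1}$.

The question of Alavi, Malde, Schwenk, and Erd\H{o}s~\cite{AMSE}, whether
$(i_k)$ is unimodal for all forests, was answered for large forests by Fang,
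Lu, Nevo, Yao, and Zheng~\cite{FLNYZ}. They proved log-concavity for
$n/5\le k\le17\alpha/25$ and combined it with monotonicity at the two ends.
They also asked for the true range of log-concavity, and raised the possibility
that it reaches $(1-o(1))\alpha$.

Our first result widens the range.

\begin{theorem}\label{thm:main}
There is an integer $N_0$ such that every forest $F$ with at least $N_0$
vertices satisfies
\[
 i_k(F)^2>i_{k-1}(F)\,i_{k+1}(F)\qquad\text{for}\qquad 1\le k\le\frac{4\alpha(F)}5 .
\]
\end{theorem}

Since $i_k$ is nonincreasing from $\lceil(2\alpha-1)/3\rceil$ on, by a theorem
of Levit and Mandrescu~\cite{LM}, this contains the unimodality theorem
of~\cite{FLNYZ}. Unimodality in fact survives a large exponential weight. Put
\[
 \lambda_*=\frac{5^{5/2}}{(\sqrt5-1)^6}=\frac{500+225\sqrt5}{64}=15.6736\ldots
\]

\begin{theorem}\label{thm:unimodal}
Let $0<\Lambda<\lambda_*$. For every sufficiently large forest $F$, the sequence
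$(\lambda^ki_k(F))_k$ is unimodal for all $0<\lambda\le\Lambda$.
\end{theorem}

There have been two advances since~\cite{FLNYZ}. Zhang and Li~\cite{ZL},
and then Li, Vallier, and Zhang~\cite{LVZ}, gave computer-assisted proofs of
unimodality for forests of every order. These concern $\lambda=1$, and we do not
use them. Levit~\cite{Levit} extended log-concavity for large forests down to
$k=1$, keeping the upper endpoint $17\alpha/25$, and deduced
Theorem~\ref{thm:unimodal} for $\Lambda=1$. To our knowledge, $17/25$ and $\Lambda=1$ were
the best constants known.

In the other direction, trees that are not log-concave were found by Kadrawi,
Levit, Yosef, and Mizrachi~\cite{KLYM,KL}. Galvin~\cite{Galvin} obtained failures at
distance of order $\alpha/\log\alpha$ from the last index, and
Bautista-Ramos~\cite{BR1,BR2} and Fan~\cite{Fan} obtained many failures in one tree.
As far as we know, all earlier families fail at indices $(1-o(1))\alpha$.
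We show that failures occur at a linear distance from the end, which rules out the
possibility raised in~\cite{FLNYZ}.

\begin{theorem}\label{thm:failure}
\textup{(a)} For every $\beta\in[11/12,1)$ there are trees $T_j$, with
$|T_j|\to\infty$, and indices $k_j$, with $k_j/\alpha(T_j)\to\beta$, such that
\[
 i_{k_j}(T_j)^2<i_{k_j-1}(T_j)\,i_{k_j+1}(T_j).
\]
\textup{(b)} For every $\lambda\ge422$ and $0<\varepsilon<1$ there are arbitrarily
large trees $T$ for which $(t^ki_k(T))_k$ is not unimodal for some
$t\in(\lambda-\varepsilon,\lambda+\varepsilon)$.
\end{theorem}

All three theorems come from the hard-core model, in which an independent set $I$
has probability proportional to $\lambda^{|I|}$. Let $X=|I|$ have mean $\mu$ and
variance $\sigma^2$, let $\Phi$ be the standard normal distribution function, and put
\[
 \Delta=\sup_{x\in\R}\bigl|\Prob(X\le\mu+\sigma x)-\Phi(x)\bigr|.
\]
In~\cite{FLNYZ} it is shown that $\Delta\to0$ for $1/4\le\lambda\le12$.
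We find the exact threshold.

\begin{theorem}\label{thm:threshold}
\textup{(a)} For $0<\Lambda<\lambda_*$ there are $c,C>0$ such that every forest on
$n\ge1$ vertices and every $0<\lambda\le\Lambda$ satisfy
\[
 c\lambda n\le\sigma^2\le C\lambda n,\qquad \Delta\le C(\lambda n)^{-c}.
\]
\textup{(b)} For $\lambda>\lambda_*$ there are $\varepsilon>0$ and trees of
arbitrarily large order $n$ with $\sigma^2\ge n^{1+\varepsilon}$ and
$\Delta\ge\varepsilon$.
\end{theorem}

The number $\lambda_*$ is the Kesten--Stigum threshold~\cite{KS} of the
translation-invariant hard-core measure on the infinite $5$-ary tree. A related bound,
spectral independence on all trees for $\lambda<e^2$, is due to Chen, Yang, Yin, and
Zhang~\cite{CYYZ}.

The passage from a central limit theorem to log-concavity is that of~\cite{FLNYZ},
which builds on Jain, Perkins, Sah, and Sawhney~\cite{JPSS}.
Our central limit theorem follows the martingale and weighted-norm scheme that
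Levit~\cite{Levit} used for $\lambda\le1$. The new ingredients are a weight that
works up to $\lambda_*$, a stronger lower bound on the mean, a monotonicity result for the
tail at arbitrary fugacity, and the constructions above the threshold.

Section~\ref{sec:sketch} outlines the arguments and Section~\ref{sec:setup} fixes
notation. Sections~\ref{sec:root} and~\ref{sec:clt} prove
Theorem~\ref{thm:threshold}(a). Sections~\ref{sec:lc} and~\ref{sec:mean} prove
Theorem~\ref{thm:main}, and Section~\ref{sec:tail} proves Theorem~\ref{thm:unimodal}.
Sections~\ref{sec:above} and~\ref{sec:failure} contain the constructions.
Section~\ref{sec:conclude} confines the leftmost possible peak to
$[0.465\alpha,0.474\alpha]$ and says what remains open.

\paragraph{The role of AI.}
The proofs were found and written by an AI system and have not been formalized.
They use no computer search. Their numerical inputs are a few evaluations of
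elementary functions, displayed where they are needed.

\section{Proof sketch}\label{sec:sketch}

\paragraph{Contraction.}
Root the forest, and let $q_v$ be the probability that $v$ is occupied in the
subtree below it. Influence on the mean passes from a child $i$ to its parent with the
factor $-q_i$. On a $d$-ary tree with all factors equal to $-q$, the variance is
linear when $dq^2<1$. For arbitrary forests we construct a weight that makes the
sum of the $q_i^2$ contract whenever $\lambda<\lambda_*$.
This controls the increments and the conditional variance of the martingale
that exposes the vertices from the roots downward, so $X$ is nearly normal.

\paragraph{From the mean to the coefficients.}
Fourier inversion then gives log-concavity at every index up to the mean at fugacity
$\Lambda<\lambda_*$. To bound that mean, we add to it a multiple of the tree recursion
at each vertex. The sum splits into one term per vertex, and four inequalities in
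one variable give $\mu\ge4\alpha/5$ at $\lambda=31/2$.

\paragraph{Counterexamples.}
Above $\lambda_*$, small attached stars keep every level of a $d$-ary tree near a value $q$
with $dq^2>1$. The root then shifts $X$ by much more than $\sqrt n$. For $\lambda\ge422$
the shift is so large that no limit law of $X$ is log-concave. Because the variance is
superlinear, we may add copies of a fixed tree $H$ until they make up almost all the
vertices, without changing the limit law. The failure then sits at the fraction
$\mu(H)/\alpha(H)$.

\section{The hard-core model setup}\label{sec:setup}

We write $\mu_\lambda(F)$ for $\mu$ when the fugacity or the forest needs to be named, and
$p_k=\Prob(X=k)=\lambda^ki_k/Z_F(\lambda)$. The sequences $(p_k)$ and $(i_k)$ are
log-concave at the same indices. Since $\lambda\,d\mu/d\lambda=\sigma^2>0$, the mean increases
continuously from $0$ to $\alpha$. A vertex is occupied with probability at most
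$\lambda/(1+\lambda)$, even after conditioning on the absence of other vertices.
In particular $\mu\le\lambda n$.

Root each component of $F$, and let $T_v$ consist of $v$ and its descendants. In the model on
$T_v$ alone, let $q_v$ be the probability that $v$ is occupied, and let $\delta_v$ be the
mean size given that $v$ is occupied minus the mean size given that it is absent. Put
\[
 r_v=\frac{q_v}{1-q_v},\qquad w_v=\log(1+r_v),\qquad y_v=\log\frac{\lambda}{r_v}.
\]
Below, $i\prec v$ means that $i$ is a child of $v$. Conditioning on $v$ gives the
standard recursions
\begin{equation}\label{eq:rec}
 y_v=\sum_{i\prec v}w_i,\qquad \delta_v=1-\sum_{i\prec v}q_i\delta_i .
\end{equation}
Note that $0<r_v\le\lambda$ and $q_v\le w_v$.

Fix a bipartition $L\sqcup R$ with $|L|\ge n/2$, and let $B$ count the vertices of $L$
that have no occupied neighbor. Given $I\cap R$, the variable $X-|I\cap R|$ is binomial with
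parameters $B$ and $\lambda/(1+\lambda)$. The next lemma is the argument
of~\cite[Lemma~6.1]{FLNYZ}, with the dependence on $\lambda$ kept as in~\cite{Levit}.

\begin{lemma}\label{lem:fourier}
For $\lambda>0$, $1/(1+\lambda)\le h\le1$ and $t\in\R$,
\[
 \E h^B\le h^{n/(2(1+\lambda)^2)},\qquad
 |\E e^{itX}|\le\exp\Bigl\{-\frac{\lambda n\sin^2(t/2)}{2(1+\lambda)^4}\Bigr\},\qquad
 \sigma^2\ge\frac{\lambda n}{4(1+\lambda)^4}.
\]
\end{lemma}

\begin{proof}
Let $Z(x)=\sum_{J\subseteq R}\lambda^{|J|}(1+x)^{B(J)}$ be the partition function with
fugacity $x$ on $L$ and $\lambda$ on $R$. In that model, all neighbors of $v\in L$ are
absent with probability at least $(1+\lambda)^{-\deg v}$. The degrees in $L$ sum to
less than $n$, so Jensen's inequality gives
\[
 (1+x)\frac{Z'(x)}{Z(x)}\ge\sum_{v\in L}(1+\lambda)^{-\deg v}\ge\frac n{2(1+\lambda)^2}.
\]
Now $\E h^B=Z(\tau)/Z(\lambda)$ with $\tau=(1+\lambda)h-1$, and integration over
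$[\tau,\lambda]$ proves the first bound. For the second, take
$h=1-\lambda(1+\lambda)^{-2}\sin^2(t/2)$. Then $|1+\lambda e^{it}|\le(1+\lambda)h$, so
$|\E e^{itX}|\le\E h^B$. The third follows from the second as $t\to0$.
\end{proof}

\section{Contraction of the root recursion}\label{sec:root}

The value $r_*=(1+\sqrt5)/4$ satisfies $\lambda_*=r_*(1+r_*)^5$ and
$r_*/(1+r_*)=1/\sqrt5$. Define
\[
 w_*=\log(1+r_*)=0.59278\ldots,\qquad
 c_*=5w_*-\frac{5+3\sqrt5}4=0.03686\ldots,\qquad \kappa=\frac{5c_*}9<0.021,
\]
and, for $y\ge0$, the weight
\[
 f(y)=y-\kappa\min\{y-1,\,1.8\}=y-c_*+\kappa(2.8-y)_+ .
\]
It increases with slope at least $1-\kappa$, and $\kappa+(1-\kappa)y\le f(y)\le1+y$.
Write $f_v=f(y_v)$.

\begin{proposition}\label{prop:contraction}
For every $\Lambda>0$ there are $p>3/2$ and $\rho<1$ such that
\[
 \sum_{i\prec v}q_i^{\,p}f_i\le\rho f_v
\]
at every vertex of every rooted forest, for all $0<\lambda\le\Lambda$.
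If $\Lambda<\lambda_*$, one can take $p<2$.
\end{proposition}

An affine weight, as in~\cite[Section~4]{FLNYZ}, does not see that the number of children
is an integer. The following lemma does. Put
\[
 \psi(w)=\kappa\min\{w,0.36\}+\kappa(w-0.61)_+,\qquad G(w)=w-\psi(w),
\]
and note that $0.36\kappa=c_*/5$ and $G(w)\ge(1-\kappa)w$.

\begin{lemma}\label{lem:scalar}
\textup{(i)} For any finite family of numbers $w_i>0$, we have $\sum_iG(w_i)\le f(\sum_iw_i)$.

\textup{(ii)} If $0<r\le\lambda_*$, $q=r/(1+r)$, $w=\log(1+r)$ and $Y=\log(\lambda_*/r)$,
then $q^2f(Y)\le G(w)$.
\end{lemma}

\begin{proof}
(i) We have $\psi(w)=\kappa w$ for $w\le0.36$, and
$\psi(w)\ge\kappa\max\{0.36,\,w-1/4\}$ otherwise. If at least five $w_i$ exceed $0.36$, then
$\sum\psi(w_i)\ge1.8\kappa$. If at most four do, then $\sum\psi(w_i)\ge\kappa(\sum w_i-1)$.

(ii) Regard $q$ and $Y$ as functions of $w$, so that $q'=1-q$ and $Y'=-1/q$. Let
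$g(w)=w-q^2(Y-c_*)$. The claim is that
\begin{equation}\label{eq:goal}
 g(w)\ge\psi(w)+\kappa q^2(2.8-Y)_+ .
\end{equation}
Differentiating,
\[
 g'=1+q-2q(1-q)(Y-c_*),\qquad g''=(1-q)\bigl(3-2(1-2q)(Y-c_*)\bigr).
\]
At $w_*$ we have $q=1/\sqrt5$ and $Y=5w_*$, so $g(w_*)=c_*/5$. The definition of $c_*$
gives $g'(w_*)=0$.

While $q\le1/2$, the product $(1-2q)(Y-c_*)$ decreases from $+\infty$ to $0$, and it equals
$1.404\ldots<3/2$ at $w=0.36$. For $q\ge1/2$ we have $g''\ge(1-q)(3-2c_*)>0$.
So $g$ is concave up to some $w_1<0.36$ and convex afterwards. It follows that
$g\ge c_*/5$ for $w\ge w_1$. As $g(0+)=0$, concavity gives $g(w)\ge\kappa w$ for
$w\le w_1$. This proves \eqref{eq:goal} for $w\le w_*$, where $w<0.61$ and $Y>2.8$.

Now let $w=w_*+u$ with $u>0$. Then $w-0.61\le u-0.017$. Also $Y'\ge-\sqrt5$ beyond $w_*$, so
$2.8-Y\le\sqrt5\,u-0.163$. It therefore suffices to prove
\begin{equation}\label{eq:goal2}
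 g(w)-c_*/5\ge\kappa\max\bigl\{0,\ u-0.017,\ (1+\sqrt5)u-0.18\bigr\}.
\end{equation}
We claim that $g''\ge1$ on $[w_*,1]$. If $q\le1/2$, then $(1-2q)(Y-c_*)<0.31$ and
$g''>(3-0.62)/2$. If $q\ge1/2$, then $Y>c_*$ and $g''\ge3/e$. Hence the left side of
\eqref{eq:goal2} is at least $u^2/2$ for $u\le0.4$. By convexity it is at least $u/5$ for
$u\ge0.4$. The inequality $u^2/2\ge\kappa(au-b)$ holds for all $u$ when
$\kappa a^2\le2b$, which is the case for $(a,b)=(1,0.017)$ and $(1+\sqrt5,0.18)$.
Finally, $\kappa(1+\sqrt5)<1/5$. This proves \eqref{eq:goal2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:contraction}]
By Lemma~\ref{lem:scalar}(i) and \eqref{eq:rec}, it is enough to show that
$q^pf(y)\le\rho G(w)$ whenever $0<r\le\lambda\le\Lambda$ and $y=\log(\lambda/r)$.
Since $y\le\log(\Lambda/r)$ and $G(w)\ge(1-\kappa)q$, there is $q_1>0$ with
$q^{3/2}f(y)\le G(w)/2$ for $q\le q_1$.

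For $q\ge q_1$, the value $f(y)$ is bounded, $G(w)$ is bounded away from zero, and
$q\le\Lambda/(1+\Lambda)$. So any large $p$ works. If $\Lambda<\lambda_*$, then
$Y\ge y+\log(\lambda_*/\Lambda)$, and $Y$ is bounded for $q\ge q_1$.
Thus $f(y)\le\rho_1f(Y)$ for a constant $\rho_1<1$. Lemma~\ref{lem:scalar}(ii) gives
$q^pf(y)\le q_1^{p-2}\rho_1G(w)$, and we take $p<2$ close to $2$.
\end{proof}

\section{A uniform central limit theorem}\label{sec:clt}

We use two martingale inequalities. Let $D_1,\dots,D_n$ be martingale differences with sum $S$,
let $V=\sum_j\E(D_j^2\mid\mathcal F_{j-1})$, suppose that $\E V>0$, and let $1<t\le2$.
Von Bahr and Esseen~\cite{vBE} proved
\begin{equation}\label{eq:vbe}
 \E|S|^t\le2\sum_j\E|D_j|^t .
\end{equation}
Heyde and Brown~\cite{HB} (see also~\cite[Theorem~1]{Haeusler}) proved
\begin{equation}\label{eq:hb}
 \sup_x\bigl|\Prob(S\le x\sqrt{\E V})-\Phi(x)\bigr|
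 \le C_t\biggl(\frac{\sum_j\E|D_j|^{2t}+\E|V-\E V|^t}{(\E V)^t}\biggr)^{1/(2t+1)} .
\end{equation}

Let $\xi_v$ be the indicator that $v\in I$. Let $v^-$ be the parent of $v$, with
$\xi_{v^-}=0$ at a root. Expose the vertices so that parents precede children. Then
\[
 \eta_v=\xi_v-q_v(1-\xi_{v^-})
\]
are martingale differences, with conditional variances $q_v(1-q_v)(1-\xi_{v^-})$ and with
$\E|\eta_v|^s\le2q_v$ for all $s\ge1$. Given real numbers $a_v$, define $\delta^a$ by
$\delta_v^a=a_v-\sum_{i\prec v}q_i\delta_i^a$. Comparing the coefficients of each $\xi_v$ shows that
\begin{equation}\label{eq:mart}
 \sum_va_v(\xi_v-\E\xi_v)=\sum_v\delta^a_v\eta_v .
\end{equation}
The choice $a\equiv1$ gives $\delta^a=\delta$ and represents $X-\mu$.
This representation, and its second use for $V$ below, are as in~\cite[Section~3]{Levit};
related identities appear in~\cite{ZL,LVZ}.

\begin{lemma}\label{lem:operator}
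Let $\Lambda$ and $p$ be as in Proposition~\ref{prop:contraction}, and let $1<s\le p/(p-1)$.
There is $C=C(\Lambda,s)$ such that, for all $a$ and all $0<\lambda\le\Lambda$,
\[
 \sum_vq_v|\delta_v^a|^s\le C\lambda\sum_vf_v^{1-s}|a_v|^s .
\]
In particular, $\sum_vq_v|\delta_v|^s\le C\lambda n$.
\end{lemma}

\begin{proof}
Put $\|x\|^s=\sum_vf_v^{1-s}|x_v|^s$ and $(Mx)_v=\sum_{i\prec v}q_ix_i$. The conjugate exponent
$s'$ of $s$ is at least $p$, so H\"older's inequality gives
\[
 |(Mx)_v|^s\le\Bigl(\sum_{i\prec v}q_i^{s'}f_i\Bigr)^{s-1}\sum_{i\prec v}f_i^{1-s}|x_i|^s
 \le(\rho f_v)^{s-1}\sum_{i\prec v}f_i^{1-s}|x_i|^s .
\]
Thus $\|M\|\le\rho^{1/s'}<1$. As $\delta^a=a-M\delta^a$, we get $\|\delta^a\|\le C\|a\|$.
Now use $q_v\le\lambda e^{-y_v}\le C\lambda f_v^{1-s}$.
The last assertion follows from $f_v\ge\kappa$.
\end{proof}

Together with \eqref{eq:vbe} and \eqref{eq:mart}, the lemma shows that for \emph{every}
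$\Lambda>0$ there are $s>1$ and $C$ with
\begin{equation}\label{eq:conc}
 \E|X-\mu|^s\le Cn\qquad(0<\lambda\le\Lambda).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(a)]
Take $p\in(3/2,2)$ and set $2t=p/(p-1)$, so that $1<t<3/2$. Let $D_v=\delta_v\eta_v$.
Lemma~\ref{lem:operator}, with $s=2$ and with $s=2t$, gives
\[
 \sigma^2\le C\lambda n,\qquad \sum_v\E|D_v|^{2t}\le2\sum_vq_v|\delta_v|^{2t}\le C\lambda n .
\]
The lower bound on $\sigma^2$ is in Lemma~\ref{lem:fourier}.

The sum of the conditional variances is
\[
 V=\sum_vq_v(1-q_v)\delta_v^2-\sum_va_v\xi_v,\qquad\text{where }
 a_v=\sum_{i\prec v}q_i(1-q_i)\delta_i^2 .
\]
Since $\sum_{i\prec v}q_i\le y_v\le Cf_v$, H\"older's inequality gives
$a_v^t\le Cf_v^{t-1}\sum_{i\prec v}q_i|\delta_i|^{2t}$. Hence
$\sum_vf_v^{1-t}a_v^t\le C\lambda n$. Apply \eqref{eq:mart}, \eqref{eq:vbe}, and
Lemma~\ref{lem:operator} with $s=t$ to obtain
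\[
 \E|V-\E V|^t\le4\sum_vq_v|\delta^a_v|^t\le C\lambda n .
\]
As $\E V=\sigma^2\ge c\lambda n$, inequality \eqref{eq:hb} yields
$\Delta\le C(\lambda n)^{-(t-1)/(2t+1)}$.
\end{proof}

\section{Log-concavity up to the mean}\label{sec:lc}

\begin{proposition}\label{prop:lc}
Let $0<\Lambda<\lambda_*$. Every sufficiently large forest $F$ satisfies
$i_k^2>i_{k-1}i_{k+1}$ for $1\le k\le\mu_\Lambda(F)$.
\end{proposition}

\begin{proof}
The main step follows~\cite[Proposition~6.2]{FLNYZ}. Consider any sequence of forests and
indices $k\le\mu_\Lambda(F)$ with $k\to\infty$. Choose $\lambda\le\Lambda$ with $\mu=k$.
Then $\lambda n\ge k\to\infty$. By Theorem~\ref{thm:threshold}(a), $\sigma\to\infty$ and
$\chi(t)=\E e^{it(X-k)/\sigma}$ tends to $e^{-t^2/2}$. Lemma~\ref{lem:fourier} and the bound
$\sigma^2\le C\lambda n$ give $|\chi(t)|\le e^{-ct^2}$ for $|t|\le\pi\sigma$.
Fourier inversion and dominated convergence now show that
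\[
 \sigma^3(2p_k-p_{k-1}-p_{k+1})
 =\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}2\sigma^2\Bigl(1-\cos\frac t\sigma\Bigr)\chi(t)\,dt
 \longrightarrow\frac1{\sqrt{2\pi}} .
\]
So eventually $p_k>(p_{k-1}+p_{k+1})/2\ge\sqrt{p_{k-1}p_{k+1}}$. This proves the proposition for all
$k$ above a constant $k_0(\Lambda)$.

For bounded $k$, only $O(n^{k-1})$ sets of size $k$ contain an edge. Hence
$i_k=(1+O(1/n))\,n^k/k!$, and $i_k^2/(i_{k-1}i_{k+1})\to(k+1)/k$ uniformly over forests.
\end{proof}

\section{The range of the mean}\label{sec:mean}

Let $m(\lambda)$ be the infimum of $\mu_\lambda(F)/\alpha(F)$ over nonempty forests.

\begin{proposition}\label{prop:mean}
We have $m(31/2)\ge4/5$ and $m(1)\ge0.465$.
\end{proposition}

The proof exhibits a dual solution to a local relaxation, in the spirit of the occupancy
method of Davies, Jenssen, Perkins, and Roberts~\cite{DJPR}.

\begin{lemma}\label{lem:dual}
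Let $\lambda,b>0$. Let $\Theta_0,\Theta_1$ be affine functions with $\Theta_1\le\Theta_0$ on
$[0,1]$ and $\Theta_0(0)\le0$. With $N=1+r+z$, $y=\log(\lambda/r)$ and $w=\log(1+r)$, put
\begin{align*}
 H_1(r,z)&=r-bN-N\Theta_1(r/N)\,y+N\Theta_0(z/N)\,w,\\
 H_0(r,z)&=r-N\Theta_0(r/N)\,y+N\Theta_1(z/N)\,w .
\end{align*}
If $H_0,H_1\ge0$ for $0<r\le\lambda$ and $z\in\{0,\lambda\}$, then $m(\lambda)\ge b$.
\end{lemma}

\begin{proof}
Both functions are affine in $z$, so they are nonnegative for all $z\in[0,\lambda]$. Let $A$ be a
maximum independent set of $F$, and let $\pi_v=\Prob(v\in I)$. Set $\theta_v=\Theta_1(\pi_v)$
for $v\in A$, and $\theta_v=\Theta_0(\pi_v)$ otherwise. Set $\theta_{v^-}=0$ when $v$ is a root.
By \eqref{eq:rec}, $\sum_v\theta_vy_v=\sum_v\theta_{v^-}w_v$. Therefore
\begin{equation}\label{eq:split}
 \mu-b\alpha=\sum_v\bigl(\pi_v-b\ind_{v\in A}-\theta_vy_v+\theta_{v^-}w_v\bigr).
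\end{equation}

Fix $v$. Let $z\le\lambda$ be the occupation odds of $v^-$ in $F-T_v$, with $z=0$ at a root.
The events that neither vertex, only $v$, or only $v^-$ is occupied have relative weights
$1$, $r_v$ and $z$. So, with $N=1+r_v+z$, we have $\pi_v=r_v/N$ and $\pi_{v^-}=z/N$.
If $v\in A$, then its parent is not in $A$, and $\theta_{v^-}\ge\Theta_0(z/N)$; at a root this
holds because $\Theta_0(0)\le0$. For every $v$ we have $\theta_{v^-}\ge\Theta_1(z/N)$. Thus the
term of $v$ in \eqref{eq:split} is at least $H_1(r_v,z)/N$ if $v\in A$, and at least $H_0(r_v,z)/N$
otherwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Each function to be checked has the form
\[
 H(r)=a_0+a_1r+(b_0+b_1r)y+(c_0+c_1r)w,
\]
and then
\begin{equation}\label{eq:second}
\begin{aligned}
 H'&=a_1+b_1(y-1)-\frac{b_0}r+c_1w+\frac{c_0+c_1r}{1+r},\\
 r^2H''&=b_0-b_1r+\frac{c_1r^2}{1+r}+\frac{(c_1-c_0)r^2}{(1+r)^2}.
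\end{aligned}
\end{equation}
We use the following values, rounded to five decimals.
\[
\begin{array}{c|c|c|c|r}
 \lambda&H&r_0&H(r_0)&H'(r_0)\\\hline
 31/2&H_1(\cdot,0)&1.5&0.14904&0.00812\\
 31/2&H_1(\cdot,\lambda)&7&0.15548&0.00548\\
 31/2&H_0(\cdot,0)&1&0.00293&0.03199\\
 31/2&H_0(\cdot,\lambda)&5.5&0.20229&0.00852\\
 1&H_0(\cdot,0)&0.2&0.00136&-0.00120\\
 1&H_0(\cdot,1)&0.32&0.00286&0.00387
\end{array}
\]
In every row except the third, the tangent line at $r_0$ is positive on $[0,\lambda]$.

\paragraph{Fugacity $31/2$.}
Take $b=4/5$, $\Theta_1(x)=x/5-1/4$ and $\Theta_0(x)=x/3-0.048$. Then
\begin{align*}
 H_1(r,0)&=0.2r-0.8+(0.25+0.05r)y-0.048(1+r)w,\\
 H_1(r,\lambda)&=0.2r-13.2+(4.125+0.05r)y+(\tfrac{3281}{750}-0.048r)w,\\
 H_0(r,0)&=r+(0.048-\tfrac{107}{375}r)y-0.25(1+r)w,\\
 H_0(r,\lambda)&=r+(0.792-\tfrac{107}{375}r)y-(1.025+0.25r)w .
\end{align*}
For the first two functions, \eqref{eq:second} shows that $r^2H''$ is decreasing, and that it
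exceeds $0.09$ at $r_0$. Each is therefore convex on an initial interval containing $r_0$, and
concave on the rest of $(0,\lambda]$. On the convex part it lies above its tangent at $r_0$.
On the concave part it is positive because it is positive at both ends: the values at
$r=\lambda$ are $0.079\ldots$ and $0.078\ldots$

The last two functions are convex, by \eqref{eq:second} and $107/375>1/4$. The tangent settles
the fourth. The third increases for $r\ge1$. For $r\le1$ it satisfies
\[
 H''\ge0.048+\Bigl(\frac{107}{375}-\frac18\Bigr)\frac1r\ge\frac5{24},
\]
so $H\ge H(1)-\frac{12}5H'(1)^2>0.0029-0.0025>0$.

\paragraph{Fugacity $1$.}
Take $b=0.465$, $\Theta_1(x)=-0.29$ and $\Theta_0(x)=0.72x-0.05$. Then
\begin{align*}
 H_1(r,0)&=0.535r-0.465+0.29(1+r)y-0.05(1+r)w,\\
 H_1(r,1)&=0.535r-0.93+0.29(2+r)y+(0.62-0.05r)w,\\
 H_0(r,0)&=r+(0.05-0.67r)y-0.29(1+r)w,\\
 H_0(r,1)&=r+(0.1-0.67r)y-0.29(2+r)w .
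\end{align*}
Using $y\le1/r-1$, the first derivative is at most $-0.095$ for the first function, and at most
$-0.045-0.29/r+0.62/(1+r)<0$ for the second. Their values at $r=1$ are $0.07-0.1\log2>0$ and
$0.57\log2-0.395>0$. The last two functions are convex and lie above their tangents.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:lc} with $\Lambda=31/2<\lambda_*$. By Proposition~\ref{prop:mean},
$\mu_\Lambda(F)\ge4\alpha(F)/5$.
\end{proof}

\section{Monotonicity of the final segment}\label{sec:tail}

The next statement holds at all fugacities, including those above $\lambda_*$.

\begin{proposition}\label{prop:tail}
Let $0<\lambda_1<\lambda_2$. Every sufficiently large forest $F$ satisfies
$\lambda_1i_{k+1}\le i_k$ for all $k\ge\mu_{\lambda_2}(F)$.
\end{proposition}

\begin{proof}
The vertices that extend an independent $k$-set induce a bipartite graph with independence
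number at most $\alpha-k$. There are thus at most $2(\alpha-k)$ of them, which gives the
Levit--Mandrescu bound $(k+1)i_{k+1}\le2(\alpha-k)i_k$. So we may assume that
$k\le(1-\varepsilon)\alpha$, where $\varepsilon=1/(1+2\lambda_1)$.

\paragraph{A lower bound on $p_{k+1}$.}
The entropy of $I$ equals $\log Z_F(\lambda)-\mu\log\lambda$ and is at most $n\log2$.
Also $Z_F(\lambda)\ge\lambda^\alpha$ and $\alpha\ge n/2$. Hence there is a constant
$\Lambda>\max\{1,\lambda_2\}$ with $\mu_\Lambda\ge(1-\varepsilon/2)\alpha$ for all forests.
Take $s$ from \eqref{eq:conc} and fix $\gamma\in(1/s,1)$. For large $n$ we can choose
$\lambda\in[\lambda_2,\Lambda]$ with $\mu=k+1+n^\gamma$.

By \eqref{eq:conc}, $\Prob(|X-\mu|\le n^\gamma)\ge1/2$. So $p_l\ge1/(2n+2)$ for some $l$ with
$0\le l-(k+1)\le2n^\gamma$. Since $p_{j+1}\le\Lambda np_j$ for all $j\ge0$, we conclude that
$p_{k+1}\ge e^{-o(n)}$.

\paragraph{Comparing $p_{k+1}$ with $p_k$.}
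Fix $\zeta$ with $1<\zeta<\lambda_2/\lambda_1$. Condition on $I\cap R$, and let $b_j$ be the
binomial probabilities with parameters $B$ and $\lambda/(1+\lambda)$. If $b_{j+1}>\zeta b_j$, then
$j+1<\lambda(B+1)/(\zeta+\lambda)$. This lies at least $cB-1$ below the binomial mean, so
Hoeffding's inequality gives $b_{j+1}\le Ce^{-c'B}$. Averaging and using Lemma~\ref{lem:fourier},
\[
 p_{k+1}\le\zeta p_k+C\,\E e^{-c'B}\le\zeta p_k+Ce^{-c''n},
\]
where the positive constants depend only on $\lambda_1,\lambda_2$. The last term is $o(p_{k+1})$.
Therefore $\lambda_2i_{k+1}\le\lambda i_{k+1}\le(\zeta+o(1))i_k$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unimodal}]
Fix $\Lambda'\in(\Lambda,\lambda_*)$ and let $\lambda\le\Lambda$. By Proposition~\ref{prop:lc}, the
ratios $\lambda i_{k+1}/i_k$ decrease for $0\le k\le\mu_{\Lambda'}(F)$. By
Proposition~\ref{prop:tail}, all later ratios are at most $1$.
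\end{proof}

\section{Trees above the threshold}\label{sec:above}

For a rooted tree $T$, write $r(T)$, $q(T)$ and $\delta(T)$ for the quantities of
Section~\ref{sec:setup} at its root. Let $S^0(T)$ and $S^1(T)$ be the variances of $X$ given that
the root is absent or occupied, respectively. Then
\begin{equation}\label{eq:totalvar}
 \Var X=q(1-q)\delta^2+(1-q)S^0+qS^1 .
\end{equation}
We adjust occupation odds by attaching small trees. This device is familiar from hardness
reductions for the hard-core model; see~\cite{BGGS,GSV}.

\begin{lemma}\label{lem:amplifier}
Let $d\ge2$ be an integer, let $r>0$, and put $q=r/(1+r)$. Suppose that $K=dq^2>1$ and
$\lambda>r(1+r)^d$. Then there are rooted trees $T_h$, of order $\Theta(d^h)$, such that as
$h\to\infty$,
\[
 r(T_h)\to r,\qquad \delta(T_h)^2\ge c(dK)^h,\qquad
 \frac{S^0(T_h)}{\delta(T_h)^2}\to v_0,\qquad \frac{S^1(T_h)}{\delta(T_h)^2}\to v_1 .
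\]
Here $c>0$, $v_1=q(1-q)/((K-1)(K+q))$ and $v_0=Kv_1$.
\end{lemma}

\begin{proof}
Attaching the center of a star with $j$ leaves below a vertex $v$ increases $y_v$ by
$\omega_j=\log(1+\lambda(1+\lambda)^{-j})$. These numbers decay geometrically, so for large $h$
there is $j=O(\log h)$ with $1/(h(1+\lambda))\le\omega_j\le1/h$. Thus, given a bounded
$\gamma\ge0$, we can increase $y_v$ by an amount in $(\gamma-1/h,\gamma]$ using copies of this star with
$O(h^2)$ vertices in all. Call this \emph{tuning to precision $1/h$}. The stars contribute
$O(h^2)$ to $\delta_v$ and $O(h^4)$ to the two conditional variances.

Let $y=\log(\lambda/r)$, which exceeds $d\log(1+r)$. Choose $h_0$ large, with
$d\log(1+re^{1/h_0})<y$. For $h\ge h_0$ we maintain the property $r\le r(T_h)<re^{1/h}$.
Given $T_h$, form $T_{h+1}$ by joining a new root to the roots of $d$ copies of $T_h$, and then
tuning it to precision $1/(h+1)$ so that the property holds again. The orders are $\Theta(d^h)$.
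Write $q_h=q(T_h)\ge q$ and $\delta_h=\delta(T_h)$. By \eqref{eq:rec},
\begin{equation}\label{eq:growth}
 \delta_{h+1}=-dq_h\delta_h+O(h^2),
\end{equation}
with an implied constant that does not depend on $T_{h_0}$. Since $dq>1$, we get
$|\delta_h|\ge c(dq)^h$, provided that $|\delta_{h_0}|$ is large enough.

To arrange this, let $T_{h_0}$ be a root carrying $\lfloor y/\omega_j\rfloor$ stars with $j$ leaves
each. As $j\to\infty$, its odds tend to $r$ from above, and
\[
 \delta(T_{h_0})=1+\lfloor y/\omega_j\rfloor(1-e^{-\omega_j})\Bigl(\frac{j\lambda}{1+\lambda}-1\Bigr)
 \longrightarrow\infty .
\]
So a large fixed $j$ will do.

It remains to find the variances. Given the state of the root, the subtrees are independent, so
\[
 S^0_{h+1}=d\bigl(q_h(1-q_h)\delta_h^2+(1-q_h)S^0_h+q_hS^1_h\bigr)+O(h^4),\qquad
 S^1_{h+1}=dS^0_h+O(h^4).
\]
By \eqref{eq:growth}, $\delta_{h+1}^2/\delta_h^2\to dK$. Thus the pair $(S_h^0,S_h^1)/\delta_h^2$
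evolves by affine maps that converge to
\[
 (x_0,x_1)\longmapsto K^{-1}\bigl(q(1-q)+(1-q)x_0+qx_1,\ x_0\bigr).
\]
This map contracts the maximum norm by the factor $1/K$, and its fixed point is $(v_0,v_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(b)]
Apply Lemma~\ref{lem:amplifier} with $d=5$ and $r$ slightly larger than $r_*$. For $j=0,1,2$, let
$T_h^{(j)}$ be $T_h$ with $j$ new leaves at the root. The occupation probabilities of the roots tend
to three distinct numbers $\pi_j\in(0,1)$. By \eqref{eq:totalvar}, the variance in $T_h^{(j)}$ is
asymptotic to a positive multiple of $\delta_h^2$. As $\delta_h^2\ge c(5K)^h$, it is at least
$|T^{(j)}_h|^{1+\varepsilon}$ for some $\varepsilon>0$ and all large $h$.

Let $\mu_h^0$ be the mean in $T_h$ given that the root is absent. Along a subsequence, the two
conditional laws of $(X-\mu_h^0)/\delta_h$ in $T_h$ converge weakly, say to $\nu^0$ and $\nu^1$. The
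same variable in $T_h^{(j)}$ then converges to $(1-\pi_j)\nu^0+\pi_j\nu^1$, and its mean tends to
$\pi_j$. Suppose that $\Delta\to0$ along this subsequence for all three values of $j$. Then the three
limits are normal laws with distinct means, and one is a convex combination of the other two.
This is impossible, because the characteristic functions of distinct normal laws are linearly
independent. So for some $j$, the distance $\Delta$ does not tend to zero.
\end{proof}

\section{Failure of log-concavity}\label{sec:failure}

We will detect a limit law that is not log-concave by the following inequality, which is an
equality for uniform laws.

\begin{lemma}\label{lem:median}
If $W$ has a log-concave density and median $M$, then
$\E|W-M|\le\frac{\sqrt3}2\sqrt{\Var W}$.
\end{lemma}

\begin{proof}
Let $g$ be the density and $Q$ the quantile function. The derivative of $g\circ Q$ is
$(\log g)'\circ Q$, so $g\circ Q$ is concave, as observed by Bobkov~\cite{Bobkov}.
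Hence $Q'=1/(g\circ Q)$ is convex. For $0\le t<1/2$ put
$\phi(t)=\bigl(Q(\frac12+t)-Q(\frac12-t)\bigr)/2$. Then $\phi(0)=0$, and $\phi'$ is nondecreasing because
$Q'$ is convex. With integrals over $[0,1/2)$,
\[
 \E|W-M|=2\int\phi,\qquad\Var W\ge2\int\phi^2 .
\]
Let $\ell(t)=at$ have the same integral as $\phi$. As $\phi(t)/t$ is nondecreasing, $\phi-\ell$ is first
nonpositive and then nonnegative. So $\int\phi^2-\int\ell^2\ge2\int\ell(\phi-\ell)\ge0$.
Thus $\E|W-M|=a/4$ and $\Var W\ge a^2/12$.
\end{proof}

We also need a fixed tree whose mean is small.

\begin{lemma}\label{lem:filler}
There is a tree $H$ with $\mu_{422}(H)<\frac{11}{12}\alpha(H)$.
\end{lemma}

\begin{proof}
Let $\lambda=422$, and write $\mu^0$ for the mean given that the root is absent.
Joining a new root to the roots of $j$ copies of a tree replaces $(r,\mu^0,\mu)$ by
\[
 r'=\lambda(1+r)^{-j},\qquad (\mu^0)'=j\mu,\qquad \mu'=\frac{j\mu+r'(1+j\mu^0)}{1+r'} .
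\]
Start with a single edge, for which $r=\mu^0=422/423$ and $\mu=844/845$.
Apply the operation with $j=9$, then $j=7$, then $j=6$. The rounded values are
\[
\begin{array}{c|c|c|c|c}
 j&r&\mu^0&\mu&\alpha\\\hline
 9&0.8330&8.9893&9.4390&10\\
 7&6.0689&66.073&64.229&70\\
 6&0.0034&385.375&385.416&421
\end{array}
\]
Let $H$ be the last tree, and note that $\frac{11}{12}\cdot421>385.9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Fix $\lambda\ge422$ and put $\beta=\mu_\lambda(H)/\alpha(H)$. By Lemma~\ref{lem:filler} and
continuity, every $\beta\in[11/12,1)$ arises in this way.

\paragraph{A limit law that is not log-concave.}
Apply Lemma~\ref{lem:amplifier} with $d=2$ and $r=13/2$. Then $q=13/15$, $K=338/225$, and
\[
 v_0+v_1=\frac{q(1-q)(K+1)}{(K-1)(K+q)}=\frac{1126}{4633}<\frac14 .
\]
Let $U_h$ consist of a root joined to three copies of $T_h$. Since $(1+r)^3=421.875<\lambda$, for
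large $h$ we can tune this root to precision $1/h$ so that $r(U_h)\to1$. Then
\[
 \delta(U_h)^2\sim9q^2\delta_h^2,\qquad S^0(U_h)\sim3Kv_0\delta_h^2,\qquad S^1(U_h)\sim3v_0\delta_h^2 .
\]
Let $\sigma_h^2$ be the variance of $X$ in $U_h$. Using \eqref{eq:totalvar} and $K=2q^2$,
\[
 \frac{\sigma_h^2}{\delta(U_h)^2}\longrightarrow v:=\frac14+\frac{v_0+v_1}3<\frac13 .
\]
Let $W_h$ be the standardized size in $U_h$, and let $\xi$ indicate that its root is occupied.
As $\E\xi\to1/2$, for each fixed $x\in\R$ we have
\[
 \E|W_h-x|\ge\bigl|\E[(W_h-x)(2\xi-1)]\bigr|=\frac{|\delta(U_h)|}{2\sigma_h}+o(1)
 \longrightarrow\frac1{2\sqrt v}>\frac{\sqrt3}2 .
\]
Pass to a subsequence along which $W_h$ converges weakly to some $W$. Since $\E W_h^2=1$, we get
$\Var W\le1$ and $\E|W-x|>\sqrt3/2$ for every $x$. So $W$ is not constant and, by
Lemma~\ref{lem:median}, it has no log-concave density.

\paragraph{Moving the failure.}
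We have $\sigma_h\le|U_h|=O(2^h)$, and $\sigma_h^2\ge c\,3^h$ because $2K>3$. Let $F_h$ be the
disjoint union of $U_h$ and $N_h=\lfloor(5/2)^h\rfloor$ copies of $H$, and let $\mu_h$ be its mean.
The copies of $H$ contribute $O(N_h)=o(\sigma_h^2)$ to the variance. So $(X-\mu_h)/\sigma_h$ also
converges to $W$ in $F_h$.

Join a new vertex to the root of every component of $F_h$, to obtain a tree $\widehat T_h$. The new
vertex is occupied with probability at most $\lambda(1+r(H))^{-N_h}\to0$. Hence
$(X-\mu_h)/\sigma_h$ converges to $W$ in $\widehat T_h$ as well. Moreover,
\begin{equation}\label{eq:position}
 \mu_h=N_h\mu_\lambda(H)+o(N_h),\qquad \alpha(\widehat T_h)=N_h\alpha(H)+o(N_h).
\end{equation}
From now on $p_k$ refers to $\widehat T_h$. Fourier inversion and Lemma~\ref{lem:fourier} give
$\max_kp_k\to0$.

We claim that, along any further subsequence,
\begin{equation}\label{eq:claim}
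 \text{$(p_k)$ cannot be log-concave on intervals $J_h$ with $\Prob(X\in J_h)\to1$.}
\end{equation}
Otherwise, interpolate $\log p_k$ linearly on $J_h$ to get a log-concave function. Its integral over
$[k,k+1]$ differs from $p_k$ by at most $|p_{k+1}-p_k|$. By unimodality on $J_h$, these errors sum to
at most $2\max_kp_k\to0$. After normalizing and rescaling, we obtain log-concave laws that converge
weakly to the law of $W$. A nonconstant weak limit of log-concave laws on $\R$ has a log-concave
density~\cite{Borell}. This contradiction proves \eqref{eq:claim}.

\paragraph{Conclusion.}
For (a), let $J_h$ be the set of integers within $\sqrt{\sigma_hN_h}$ of $\mu_h$. This distance is
much larger than $\sigma_h$ and much smaller than $N_h$. By \eqref{eq:claim}, log-concavity fails at
some $k_h\in J_h$ for all large $h$ in the subsequence. By \eqref{eq:position},
$k_h/\alpha(\widehat T_h)\to\beta$.

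For (b), suppose that for infinitely many of these $h$ the sequence $(t^ki_k(\widehat T_h))_k$ is
unimodal for all $t\in(\lambda-\varepsilon,\lambda+\varepsilon)$. Then there are no $k<l$ and no such $t$ with
$i_{k-1}/i_k>t>i_{l-1}/i_l$. So the ratio $i_{k-1}/i_k$, truncated to
$[\lambda-\varepsilon,\lambda+\varepsilon]$, is nondecreasing in $k$. On the initial segment where it equals
$\lambda-\varepsilon$, the $p_k$ grow geometrically. On the final segment where it equals $\lambda+\varepsilon$,
they decay geometrically. These two segments have total probability $O(\max_kp_k)\to0$, and $(p_k)$ is
log-concave between them. This contradicts \eqref{eq:claim}.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

Our results concern large forests, and we have not computed the order thresholds.
We return to the two questions at the end of~\cite{FLNYZ}.

\paragraph{Peak interval.}
A \emph{peak} is an index $k$ with $i_{k-1}\le i_k\ge i_{k+1}$. Let $a_p$ be the limit, as
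$n\to\infty$, of the least value of $k/\alpha(F)$ over peaks of $n$-vertex forests.
In~\cite{FLNYZ} it is shown that $a_p\ge1/4$, and it is asked whether trees give the same value.
They do.

\begin{proposition}\label{prop:peak}
For forests and for trees, the limit $a_p$ exists and equals $m(1)$. Moreover,
\[
 0.465\le a_p\le\frac58\Bigl(1-\frac1{\sqrt{17}}\Bigr)=0.4734\ldots
\]
\end{proposition}

\begin{proof}
Let $\lambda=1$. Take three consecutive blocks of $2\lfloor\sigma\rfloor$ integers, the middle one
centered near $\mu$. By Theorem~\ref{thm:threshold}(a), the middle block is more likely than either of the others
when $n$ is large. So $(i_k)$ has both a strict ascent and a strict descent within $O(\sqrt n)$ of $\mu$. It
is log-concave up to $\mu_2(F)$, and $\mu_2(F)\ge\mu+cn$ by the lower bound on the variance.
Its first peak is therefore $\mu+O(\sqrt n)\ge(m(1)-o(1))\alpha$.

Conversely, fix a nonempty forest $F_0$. Take $N$ copies of it and fewer than $|F_0|$ isolated
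vertices, and join a new vertex to one vertex of each component. This gives trees of every large
order. The new vertex is occupied with exponentially small probability, so
$\mu/\alpha\to\mu_1(F_0)/\alpha(F_0)$. Hence both limits equal $m(1)$.

The lower bound is Proposition~\ref{prop:mean}. For the upper bound, take a path on $2j+1$ vertices and
attach a leaf to each of the $j$ vertices in even position, so that $\alpha=2j+1$. The transfer matrix
for the states of these $j$ vertices is
\[
 \begin{pmatrix}(1+\lambda)^2&1+\lambda\\ \lambda&\lambda\end{pmatrix}.
\]
If $x(\lambda)$ is its larger eigenvalue, then $j^{-1}\log Z\to\log x(\lambda)$. By convexity in
$\log\lambda$, at $\lambda=1$ we get $\mu/j\to x'(1)/x(1)=\frac54(1-1/\sqrt{17})$.
\end{proof}

We do not know whether these caterpillars are extremal.

\paragraph{Log-concavity interval.}
Let $b_{lc}$ be the supremum of those $b$ for which all sufficiently large forests are log-concave
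at every $1\le k\le b\alpha$. Theorems~\ref{thm:main} and~\ref{thm:failure} give
\[
 \frac45\le b_{lc}\le\frac{11}{12}.
\]
This settles the question of whether $b_{lc}=1$, but we have not determined $b_{lc}$.
Proposition~\ref{prop:lc} gives $b_{lc}\ge m(\lambda)$ for all $\lambda<\lambda_*$. The spider with six
legs of length two has $\mu/\alpha<0.86$ at $\lambda_*$. In view of Theorem~\ref{thm:threshold}(b), a bound
above $0.86$ would therefore have to deal with fugacities at which the uniform central limit theorem is false.
It also remains open whether that theorem holds at $\lambda_*$ itself, and what the optimal range of $\Lambda$ in
Theorem~\ref{thm:unimodal} is; its supremum lies between $\lambda_*$ and $422$.

\end{document}
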